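\documentclass[11pt]{article}

\usepackage{amsmath,amssymb,amsthm}
\usepackage{a4wide}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\numberwithin{equation}{section}

\newcommand{\CC}{\mathbf C}
\newcommand{\ZZ}{\mathbf Z}
\newcommand{\PP}{\mathbf P}
\newcommand{\OO}{\mathcal O}
\newcommand{\FF}{\mathcal F}
\newcommand{\Eff}{\overline{\operatorname{Eff}}}
\newcommand{\Pic}{\operatorname{Pic}}
\newcommand{\mult}{\operatorname{mult}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\Ext}{\operatorname{Ext}}
\newcommand{\wt}{\widetilde}
\newcommand{\yes}{$\checkmark$}
\newcommand{\no}{$\times$}

\title{Effective cycles of codimension two on point blowups of projective spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

Let $X^n_r$ be the blowup of $\PP^n$ at $r$ very general points. Divisors on this variety are governed by a Coxeter group. By theorems of Mukai \cite{Muk1,Muk2} and Castravet--Tevelev \cite{CT}, their pseudoeffective cone is polyhedral exactly when the Weyl group of the diagram $T_{2,n+1,r-n-1}$ is finite.

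Coskun--Lesieutre--Ottem \cite{CLO} asked when the pseudoeffective cone of $k$-cycles on $X^n_r$ is polyhedral, and when it is generated by linear spaces. They proved that it is linearly generated for $r\le 2n-k+1$, and that it is not for $r\ge 2^{n-k+1}+k$. Two recent papers go further in codimension 2. Bini--Ugaglia \cite{BU} showed that linear generation fails for surfaces on $X^4_9$, and hence in codimension 2 whenever $n\ge4$ and $r\ge n+5$. Laface--Ugaglia \cite{LU} showed that the cone is not polyhedral for $r\ge n+6$, which \cite{CLO} had deduced from the SHGH conjecture.

In this paper we settle the question of linear generation in codimension 2. The answer is again given by the Weyl group: Theorem \ref{thm-classification} says that, for $n\ge3$, the cone is linearly generated if and only if that group is \emph{finite or affine}. The new cases are those with $r=n+4$ and $n\ge5$, where the answer is positive for $n=5$ and negative for $n\ge6$. We also prove, in Theorem \ref{thm-nonpoly}, that the cone is not polyhedral for $n\ge5$ and $r\ge n+5$. In particular, the cone of 3-cycles on $X^5_r$ is polyhedral if and only if $r\le9$. Finally, Theorem \ref{thm-highercodim} determines the threshold for linear generation in every fixed codimension $c$ once $n\ge16c(c+1)^2$: the bound $r\le 2n-k+1$ of \cite{CLO} is then sharp.

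The tables below show what is now known in codimension 2. The entries proved here carry the number of the relevant theorem.

\begin{center}
Linearly generated\par\vspace{1ex}
\begin{tabular}{c||c|c|c|c}
$n\setminus r$ & $\le n+3$ & $n+4$ & $n+5$ & $\ge n+6$\\ \hline\hline
$3$ & \yes & \yes & \yes & \no\\
$4$ & \yes & \yes & \no & \no\\
$5$ & \yes & \yes\ {\scriptsize\ref{thm-nine}} & \no & \no\\
$\ge6$ & \yes & \no\ {\scriptsize\ref{thm-classification}} & \no & \no
\end{tabular}

\vspace{2.5ex}
Polyhedral\par\vspace{1ex}
\begin{tabular}{c||c|c|c|c}
$n\setminus r$ & $\le n+3$ & $n+4$ & $n+5$ & $\ge n+6$\\ \hline\hline
$3$ & \yes & \yes & \yes & \no\\
$4$ & \yes & \yes & ? & \no\\
$5$ & \yes & \yes\ {\scriptsize\ref{thm-nine}} & \no\ {\scriptsize\ref{thm-nonpoly}} & \no\\
$\ge6$ & \yes & ? & \no\ {\scriptsize\ref{thm-nonpoly}} & \no
\end{tabular}
\end{center}

We do not decide polyhedrality in the two entries marked with a question mark.

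The proofs in codimension 2 pass to the blowup $S$ of the plane at the Gale dual points, an approach due to Mukai \cite{Muk2} and developed for divisors in \cite{CCF,ACKM}. For nine points in $\PP^5$ we find a cubic hypersurface that is a model of the Hilbert scheme $S^{[2]}$, and we study threefolds by intersecting them with it. For ten points in $\PP^6$ we construct hypersurfaces from rank 2 bundles on $S$.

\section{Preliminaries}

The ground field is $\CC$, and $\PP(V)$ denotes the space of lines in $V$.

\subsection{Cones of cycles}

Let $p_1,\dots,p_r$ be the centres of the blowup $X^n_r\to\PP^n$. Write $E_i$ for the exceptional divisors and $H$ for the hyperplane class. For $0<k<n$, the Chow group of $k$-cycles is free on the class $H_k$ of a general $k$-plane and the classes $E_{i,k}$ of $k$-planes in the $E_i$. We write
\[
(d;m_1,\dots,m_r)=dH_k-\sum m_iE_{i,k}.
\]
This is the class of the proper transform of a subvariety of degree $d$ with multiplicity $m_i$ at $p_i$. Every effective class satisfies $m_i\le d$. In codimension 2 the class above equals $dH^2+\sum m_iE_i^2$.

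The closed cone spanned by effective $k$-cycles is $\Eff_k(X^n_r)$, also written $\Eff^{\,n-k}(X^n_r)$. It is \emph{linearly generated} if it is spanned by the $E_{i,k}$ and the proper transforms of $k$-planes. We use the following facts from \cite[Section 2]{CLO}.

\begin{proposition}\label{prop-basic}
\begin{enumerate}
\item[(a)] The cone $\Eff_k(X^n_r)$ is linearly generated if and only if every effective class satisfies $\sum m_i\le(k+1)d$.
\item[(b)] In the coordinates above, $\Eff_k(X^n_r)$ is contained in the pseudoeffective cone of the blowup of $\PP^n$ at any $r$ distinct points.
\item[(c)] A subvariety of $\PP^n$ of degree $d$ with multiplicities $m_i,m_j$ at $p_i,p_j$ has multiplicity at least $m_i+m_j-d$ along the line $\overline{p_ip_j}$.
\end{enumerate}
\end{proposition}

The next lemma is the cone construction of \cite{CLO}. We include the short proof.

\begin{lemma}\label{lem-propagate}
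If $\Eff^{\,c}(X^n_r)$ is not linearly generated, then neither are $\Eff^{\,c}(X^n_{r+1})$ and $\Eff^{\,c}(X^{n+1}_{r+1})$. The same holds with ``polyhedral'' in place of ``linearly generated''.
\end{lemma}

\begin{proof}
Blowing down maps $\Eff^{\,c}(X^n_{r+1})$ onto $\Eff^{\,c}(X^n_r)$ and preserves linear classes. This deals with the first cone.

For the second, call the extra point $p_0$. It is enough to show that $(d;m_i)\mapsto(d;d,m_i)$ identifies $\Eff^{\,c}(X^n_r)$ with the face $m_0=d$. Taking cones with vertex $p_0$ gives one inclusion. For the other, consider the linear map
\[
(d;m_0,m_i)\longmapsto(m_0;\,m_0+m_i-d).
\]
It takes the class of any subvariety not contained in $E_0$ to an effective class. For subvarieties of the other $E_i$ this is clear; for the rest, intersect with $E_0$ and use Proposition \ref{prop-basic}(c). If effective classes converge to a class with $m_0=d$, then their parts supported in $E_0$ tend to zero, because $d-m_0$ is non-negative on all effective classes and positive on subvarieties of $E_0$. So the image of the limit is pseudoeffective.
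\end{proof}

\subsection{The Weyl group}

Give $\Pic(X^n_r)$ the pairing for which $H,E_1,\dots,E_r$ are orthogonal, $(H,H)=n-1$ and $(E_i,E_i)=-1$. For $r\ge n+2$, the Weyl group is generated by the reflections $D\mapsto D+(D,\alpha)\alpha$ in the simple roots $E_i-E_{i+1}$ and $H-E_1-\dots-E_{n+1}$. The simple roots lie in one orbit. The reflections come from permutations and standard Cremona transformations, so the group fixes the canonical class and preserves the set of effective divisor classes \cite{DO,Muk1}.

\subsection{Gale duality}\label{sect-gale}

Let $q_1,\dots,q_r$ be very general points of $\PP^2$, with fixed coordinate vectors. Let $R_j$ be the space of ternary forms of degree $j$, which maps to $\CC^r$ by evaluation at the $q_i$. Put $V=\CC^r/R_1$. The standard basis vectors give $r$ very general points $p_i$ of $\PP(V)=\PP^{r-4}$, and we use these to construct $X^{r-4}_r$.

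Let $S$ be the blowup of $\PP^2$ at the $q_i$, with line class $h$ and exceptional curves $e_i$, and put $e=\sum e_i$. Then $V=H^1(S,\OO(h-e))$, and $p_i$ spans the kernel of the map to $H^1(S,\OO(h-e+e_i))$.

\section{A cubic fourfold and a Hilbert scheme}\label{sect-cubic}

In this section $r=9$, and we put $X=X^5_9$ and $B=3H-2\sum E_i$. There is a unique curve $F\in|-K_S|$. It is smooth and nef with $F^2=0$, and every irreducible curve of negative self-intersection on $S$ is a $(-1)$-curve.

Using coordinatewise multiplication in $\CC^9$, define
\[
P=\{(\lambda,v)\in\PP(R_1)\times\PP(V)\mid\lambda v\in R_2\}.
\]
A line contains at most two of the $q_i$, so multiplication by $\lambda\ne0$ maps $V$ onto $\CC^9/R_2\cong\CC^3$. Thus $P$ is a $\PP^2$-bundle over $\PP(R_1)$, and a complete intersection of three divisors of bidegree $(1,1)$. No conic contains eight of the $q_i$, so the scheme-theoretic fibre of $P$ over $p_i$ is the line $\ell_i=\{\lambda(q_i)=0\}\times\{p_i\}$.

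Let $\wt P\subset\PP(R_1)\times X$ be the blowup of $P$ along the lines $\ell_i$, and let $f:\wt P\to X$ be the projection. We keep the names $H,E_i,B$ for the pullbacks by $f$, so that the $E_i$ are the exceptional divisors of $\wt P$. Let $\Lambda$ be the pullback of the line class of $\PP(R_1)$. By adjunction $K_P=-3H$, so the normal bundle of $\ell_i$ has degree $-2$. It follows that $K_{\wt P}=-B$ and
\begin{equation}\label{eq-numbers}
H^4=H^3\Lambda=3,\quad H^2\Lambda^2=1,\quad\Lambda^3=HE_i=0,\quad E_i^4=-2,\quad\Lambda E_i^3=1.
\end{equation}

\begin{lemma}\label{lem-small}
The map $f$ is birational onto a divisor $T\subset X$ of class $B$. It contracts no divisor, and it is generically injective on each prime divisor other than the $E_i$.
\end{lemma}

\begin{proof}
The fibres of $P\to\PP^5$ are linear spaces and $H^4=3$, so this map is birational onto a cubic. Since $E_i^4=-2$, the cubic has multiplicity 2 at $p_i$, and $f$ does not contract $E_i$.

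It remains to show that the positive-dimensional fibres of $P\to\PP^5$ cover at most a surface. Suppose the fibre over $v$ contains the pencil $\langle\lambda,\lambda'\rangle$ of lines through $x\in\PP^2$. Write $\lambda v=Q$ and $\lambda'v=Q'$ with $Q,Q'\in R_2$. The cubic $\lambda'Q-\lambda Q'$ vanishes at all the $q_i$, so it is $c$ times the equation of $F$, where $c$ depends linearly on $v$.

If $c=0$, then $Q=\lambda l$ and $Q'=\lambda'l$ for some $l\in R_1$. Both $\lambda$ and $\lambda'$ then annihilate $v-l$, so $x=q_i$ and $v=p_i$ for some $i$. If $c\ne0$, then $x\in F$. Hence each $x\in F\setminus\{q_i\}$ gives at most one point $v$, each $q_i$ gives at most a line, and the other points $x$ give none. So the points $v$ in question lie on a curve, and the fibres over them are lines.
\end{proof}

Now let $S^{[2]}$ be the Hilbert scheme of subschemes $W\subset S$ of length 2. Recall that $\Pic S^{[2]}=\mu(\Pic S)\oplus\ZZ\delta$, where $\mu(L)$ is the symmetrisation of $L$ and $2\delta$ is the divisor of non-reduced subschemes. We have $K_{S^{[2]}}=-\mu(F)$ and
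\[
H^0(\mu(L))=\operatorname{Sym}^2H^0(L),\qquad H^0(\mu(L)-\delta)=\textstyle\bigwedge^2H^0(L).
\]
If $c$ is the fibre class of a conic bundle on $S$, the unique member $D_c$ of $|\mu(c)-\delta|$ is supported on the set of $W$ contained in a fibre. That set is irreducible and the class is primitive, so $D_c$ is a prime divisor.

\begin{proposition}\label{prop-hilb}
The varieties $S^{[2]}$ and $\wt P$ are isomorphic in codimension 1. Under this identification,
\[
E_i=\mu(h-e_i)-\delta,\quad\Lambda=\mu(h)-\delta,\quad B=\mu(F),\quad H=\mu(7h-e)-6\delta.
\]
\end{proposition}

\begin{proof}
Suppose the line $\lambda$ misses all the $q_i$. The fibre of $P$ over $\lambda$ consists of the vectors $v=Q/\lambda$ with $Q\in R_2/\lambda R_1$, so it parametrises the subschemes $W=\{\lambda=Q=0\}$. This identifies an open subset of $\wt P$ with one of $S^{[2]}$. In $S^{[2]}$ the complement consists of the divisors $D_{h-e_i}$ and $G_i=\{W\mid W\cap e_i\ne\emptyset\}$. In $\wt P$ it consists of the $E_i$ and the proper transforms $G_i'$ of the divisors $\{\lambda(q_i)=0\}$. We show that $D_{h-e_i}$ maps onto $E_i$ and that $G_i$ maps onto $G'_i$.

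Take $i=1$ and choose affine coordinates $x,y$ centred at $q_1$. Write $\lambda=y-sx-t$ and $Q=(x-a)(x-b)$, so that $v_1=-ab/t$. Let $v'$ be the image of $v$ in $V/p_1$. It is regular at general points of both divisors. For given $\lambda$, the point $[v']$ determines $Q$, since no conic contains eight of the $q_j$.

At a general point of $D_{h-e_1}$, the functions $s,t,a,b$ are local coordinates and the divisor is $t=0$. There $v_1$ has a pole, so the image point is $(\lambda,[v'])\in E_1$, and these points depend on three parameters.

At a general point of $G_1$, local coordinates are $s,w,a,b$ with $t=wa$, and the divisor is $a=0$. There $v_1=-b/w$. The pair $(\lambda,[v'])$ determines $s$ and $b$, and varying $w$ moves $v$ along a line through $p_1$. So the image is again three-dimensional, and it is $G_1'$.

This proves the first statement and the formula for $E_i$. The other formulas follow from $\Lambda=E_i+G_i'$, from comparing canonical classes, and from $3H=B+2\sum E_i$.
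\end{proof}

Let $g:S^{[2]}\dashrightarrow X$ be the resulting rational map. It contracts no divisor.

\begin{lemma}\label{lem-regular}
There is a finite set $\mathcal C$ of $(-1)$-curves on $S$ such that $g$ is a morphism on
\[
U=S^{[2]}\setminus\bigcup_{C\in\mathcal C}C^{[2]}.
\]
\end{lemma}

\begin{proof}
Consider the conic bundle classes $h-e_i$ and $c_J=2h-\sum_{j\in J}e_j$, where $|J|=4$. Any two of them with $c\cdot c'=1$ define a birational morphism $S\to\PP^1\times\PP^1$, which contracts disjoint $(-1)$-curves. Let $\mathcal C$ consist of all the curves obtained in this way. Then $D_c\cap D_{c'}\cap U=\emptyset$ whenever $c\cdot c'=1$.

Since $X$ embeds in a product of projective spaces by $|H|$ and the systems $|H-E_i|$, it suffices to show that these pull back to systems without base points on $U$. By Proposition \ref{prop-hilb}, the proper transform of the hyperplane through the points $p_j$ with $j\notin J$ pulls back to a divisor of class $\mu(c_J)-\delta$, which must be $D_{c_J}$. So the pullback of $|H|$ contains
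\[
D_{c_J}+\sum_{j\notin J}D_{h-e_j}.
\]
For $i\notin J$, the pullback of $|H-E_i|$ contains the same divisor with $D_{h-e_i}$ omitted.

A point $W\in U$ lies on $D_{h-e_j}$ for at most one index $j$. For $|H|$, choose sets $J,J'$ with $|J\cap J'|=3$ that contain this index, if it exists. For $|H-E_i|$, choose them to avoid $i$, and to contain the index if it exists and differs from $i$. As $c_J\cdot c_{J'}=1$, one of the two resulting divisors misses $W$.
\end{proof}

\section{\texorpdfstring{3-cycles on $X^5_r$}{3-cycles on blowups of P5}}

We keep the notation of Section \ref{sect-cubic}. For a class $(d;m_1,\dots,m_9)$ of 3-cycles on $X$, put
\[
\nu=4d-\sum_{i=1}^9m_i .
\]
This is the intersection number with $4H^3-\sum E_i^3$. To show that this class is nef, we treat separately the subvarieties that lie in $T$ and those that do not. Arguments of this kind are used in \cite[Section 3]{CLO} and \cite{PPS}.

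On $S\times S$, let $\Delta$ be the diagonal and put $\Phi=\Delta+F\times F$. For a 2-cycle $Z$ write $d_1(Z)=Z\cdot(\mathrm{pt}\times S)$ and $d_2(Z)=Z\cdot(S\times\mathrm{pt})$. Let $\beta:\Pi\to S\times S$ be the blowup of $\Delta$, and let $\varpi:\Pi\to S^{[2]}$ be the flat double cover.

\begin{lemma}\label{lem-outside}
Let $Y\subset X$ be a threefold not contained in $T$. Then the cycle $Z_Y=\beta_*\varpi^*\overline{(g|_U)^*Y}$ is defined and effective, and
\[
d_1(Z_Y)=d_2(Z_Y)=\nu(Y),\qquad Z_Y\cdot\Phi=4\nu(Y).
\]
\end{lemma}

\begin{proof}
The set $Y\cap T$ has dimension at most 2 and $g$ contracts no divisor. So the preimage of $Y$ in $U$ has the expected codimension, and $(g|_U)^*Y$ is an effective cycle. By the localisation sequence for Chow groups, its closure has class $dH^2+\sum m_iE_i^2$ plus a combination of the classes $[C^{[2]}]$ with $C\in\mathcal C$.

The latter classes contribute multiples of $C\times C$ to $Z_Y$. These do not affect the numbers in question, since $d_i(C\times C)=0$ and
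\[
(C\times C)\cdot\Phi=C^2+(C\cdot F)^2=0.
\]
For a divisor class $\mu(L)-k\delta$ we have
\[
\beta_*\varpi^*(\mu(L)-k\delta)^2=L^2\,(\mathrm{pt}\times S+S\times\mathrm{pt})+2\,L\times L-k^2\Delta .
\]
Since $\Delta^2=12$, this class has $d_1=d_2=L^2-k^2$, and its product with $\Phi$ is $4L^2-12k^2+2(L\cdot F)^2$. By Proposition \ref{prop-hilb}, these two numbers are $4$ and $16$ for $H$, and $-1$ and $-4$ for $E_i$.
\end{proof}

\begin{lemma}\label{lem-inside}
Let $Y'$ be an effective divisor on $\wt P$ of class $\mu(L)-k\delta$. Then $H^0(S,L)\ne0$ and $\nu(f_*Y')=L\cdot F$.
\end{lemma}

\begin{proof}
The effective divisor $\beta_*\varpi^*Y'$ is defined by a non-zero element of $H^0(L)\otimes H^0(L)$, which proves the first claim. The second can be checked on the basis $H,\Lambda,E_i$ of $\Pic\wt P$. By \eqref{eq-numbers} and Proposition \ref{prop-hilb}, both sides take the values $12$, $3$ and $2$ on these classes.
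\end{proof}

\begin{theorem}\label{thm-nine}
The cone $\Eff_3(X^5_r)$ is linearly generated for $r\le9$.
\end{theorem}

\begin{proof}
By Lemma \ref{lem-propagate} and Proposition \ref{prop-basic}(a), we must show that $\nu(Y)\ge0$ for every threefold $Y\subset X$. If $Y\not\subset T$, this follows from Lemma \ref{lem-outside}, because $d_1$ is non-negative on effective cycles. If $Y\subset T$, then a positive multiple of $Y$ is the pushforward of a prime divisor on $\wt P$. Lemma \ref{lem-inside} then applies, and $F$ is nef.
\end{proof}

We now add a tenth point. On $\Eff_3(X^5_{10})$ we have the non-negative function $\nu$, defined using the first nine points, and we compare it with the last multiplicity $m_{10}$. The next two propositions show that $m_{10}/\nu$ is unbounded, although $m_{10}\le0$ on the face $\nu=0$. Laface--Ugaglia \cite{LU} use a related phenomenon, a non-exposed extremal ray, for curves on $X^3_9$.

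\begin{proposition}\label{prop-upper}
Every class in $\Eff_3(X^5_{10})$ with $\nu=0$ has $m_{10}\le0$.
\end{proposition}

\begin{proof}
Fix a very general point $x=(p,q)$ of $S\times S$, and let $z\in T$ be its image. Near $x$, the map $S\times S\dashrightarrow T$ is a local analytic isomorphism. We claim that there is a constant $\kappa$ such that every threefold $Y\subset X$ through $z$, of degree $d$, satisfies
\begin{equation}\label{eq-sqrt}
(\mult_zY)^2\le\kappa\,d\,\nu(Y).
\end{equation}

Suppose first that $Y\not\subset T$. By Lemma \ref{lem-outside} and Lemma \ref{lem-surfaces} of the Appendix,
\[
\mult_zY\le\mult_z(Y\cdot T)=\mult_xZ_Y\le(8+2\kappa_0)\,\nu(Y).
\]
Since also $\mult_zY\le d$, we obtain \eqref{eq-sqrt}.

Now suppose that $Y\subset T$. Write the class of its proper transform $Y'\subset\wt P$ as
\[
aH+b\Lambda-\sum c_iE_i=\mu(L)-k\delta,\qquad c_i\ge0.
\]
By \eqref{eq-numbers}, $d=3(a+b)$. The number $a$ is the degree of the curve that $Y'$ cuts on a general fibre of $P\to\PP(R_1)$. This curve is reduced, and the fibre is a plane in $\PP^5$ not contained in $Y$. So $a\le d$ by B\'ezout's theorem, and
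\[
L\cdot h\le7a+b=6a+d/3\le7d.
\]
Put $\nu=\nu(Y)=L\cdot F$. The class $L-\frac{\nu}{3}h$ is orthogonal to $F$, so its square is at most 0 by the Hodge index theorem. Hence $L^2\le\frac23\nu\,(L\cdot h)$. As $\nu\le4d$, we get
\[
L^2+(L\cdot F)^2\le9d\nu.
\]

Let $a_p$ and $a_q$ be the largest multiplicities at $p$ and $q$ of members of $|L|$. Lemma \ref{lem-curves} gives $a_p^2,a_q^2\le18d\nu$. The space $H^0(L)$ injects into the $a_p$-jets at $p$ and into the $a_q$-jets at $q$. So a non-zero element of $H^0(L)\otimes H^0(L)$ vanishes to order at most $a_p+a_q$ at $x$. Applying this to the equation of $\beta_*\varpi^*Y'$ gives $(\mult_zY)^2\le72d\nu$, which completes the proof of \eqref{eq-sqrt}.

By \eqref{eq-sqrt} and Theorem \ref{thm-nine}, for each $t>0$ the linear inequality
\[
m_{10}\le td+\frac{\kappa}{4t}\,\nu
\]
holds for every threefold in the blowup of $X$ at $z$, including those in exceptional divisors. By Proposition \ref{prop-basic}(b) it holds on $\Eff_3(X^5_{10})$. Now put $\nu=0$ and let $t\to0$.
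\end{proof}

\begin{proposition}\label{prop-lower}
There are effective 3-cycles on $X^5_{10}$ with $\nu=24$ and $m_{10}$ arbitrarily large.
\end{proposition}

\begin{proof}
The Weyl group of $X$ fixes $B=-K_X/2$. Put $\alpha=E_1-E_2$. Two Cremona reflections act on $\alpha+B$ as follows, up to permutations:
\[
(3;3,2^7,1)\longmapsto(2;2^3,1^6)\longmapsto(1;1^6,0^3).
\]
So some element of the Weyl group takes $\alpha$ to $\alpha+B$, and therefore $\alpha+jB$ is a root for every $j\in\ZZ$. Reflecting $H$ in this root, we find an effective divisor $D_j$ on $X$ of class
\[
H+12j\alpha+12j^2B .
\]

Let $p_{10}\in X$ be very general, so that it lies neither on $T$ nor on any $D_j$. Since $h^0(B)\ge56-54=2$, there is a divisor $T'\in|B|$ through $p_{10}$. By Proposition \ref{prop-hilb}, $f^*T'$ is the unique member of $|\mu(F)|$, which is the prime divisor $\{W\mid W\cap F\ne\emptyset\}$. By Lemma \ref{lem-small}, the cycle $\Sigma=T\cdot T'$ is then a single threefold with multiplicity 1. Every prime divisor on $X$ meets $T$, so $T'$ is prime. Moreover, the equation $\tau$ of $T$ is a uniformiser for $T'$ at the generic point of $\Sigma$.

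Let $k_j$ be the coefficient of $\Sigma$ in $D_j\cdot T'$, and put $u_j=12j^2-k_j$. The effective cycle $D_j\cdot T'-k_j\Sigma$ has class $(H+12j\alpha+u_jB)B$. This class has $d=3+9u_j$ and $\max(m_1,m_2)=4u_j+24|j|$. Since $m_i\le d$, we get
\[
5u_j\ge24|j|-3 .
\]

Let $\sigma_j$ be an equation of $D_j+D_{-j}\in|2H+24j^2B|$. The restriction of $\sigma_j/\tau^{24j^2}$ to $T'$ is a rational section of $2H$. It is regular away from $\Sigma$ and has a pole of order $u_j+u_{-j}$ along $\Sigma$. These orders are unbounded, so the sections span an infinite-dimensional space.

Given $M$, some non-zero linear combination of them therefore vanishes to order at least $M$ at $p_{10}$. Multiplying by a power $\tau^N$ gives an effective divisor on $T'$ with multiplicity at least $M$ at $p_{10}$. Its class on $X$ is $(2H+NB)B$. Finally, $\nu(HB)=12$ and $\nu(B^2)=0$.
\end{proof}

\begin{theorem}\label{thm-nonpoly}
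For $n\ge5$ and $r\ge n+5$, the cone $\Eff^{\,2}(X^n_r)$ is not polyhedral.
\end{theorem}

\begin{proof}
By Lemma \ref{lem-propagate} it is enough to treat $X^5_{10}$. Suppose that its cone has finitely many generators. By Theorem \ref{thm-nine} and Proposition \ref{prop-upper}, each generator has either $\nu>0$, or $\nu=0$ and $m_{10}\le0$. So $m_{10}\le C\nu$ on the whole cone for some constant $C$. This contradicts Proposition \ref{prop-lower}.
\end{proof}

\section{\texorpdfstring{4-cycles on $X^6_{10}$}{4-cycles on the blowup of P6 at ten points}}

In this section we take $r=10$ in Section \ref{sect-gale} and write $K=K_S$, so that $K^2=-1$. Following Mukai \cite{Muk2}, we view a point $v\in\PP(V)=\PP^6$ as a non-split extension
\[
0\to\OO(h-e)\to\FF_v\to\OO\to0 .
\]
Since $\Hom(\FF_v,\OO)$ is one-dimensional, distinct points give non-isomorphic bundles. The stability of these bundles is studied in \cite{ACKM} for polarisations of non-positive degree on $K$. We need a polarisation on the other side, namely
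\[
L=19h-6e=h-6K,\qquad L^2=1,\quad L\cdot K=3 .
\]

Ciliberto--Dumitrescu--Miranda--Ro\'e \cite{CDMR} proved that a plane curve of degree $d$ with multiplicity $m$ at ten general points has $d/m\ge117/37$. By symmetrising, a curve with multiplicities $m_i$ has
\[
\sum m_i\le\tfrac{370}{117}\,d<\tfrac{19}{6}\,d.
\]
Hence $L$ is ample by Nakai's criterion.

\begin{lemma}\label{lem-unstable}
The set of $v\in\PP^6$ for which $\FF_v$ is not slope-stable with respect to $L$ has dimension at most 4.
\end{lemma}

\begin{proof}
The degree $(h-e)\cdot L=-41$ is odd. So if $\FF_v$ is not stable, there is an exact sequence
\begin{equation}\label{eq-HN}
0\to\OO(A)\to\FF_v\to I_W(A')\to0
\end{equation}
in which $W$ has finite length $\ell$ and $\xi=A-A'$ satisfies $\xi\cdot L\ge1$. Comparing Chern classes gives $\xi\equiv K\pmod2$ and $\xi^2=4\ell-9$.

For degree reasons $\OO(A)$ does not map to $\OO(h-e)$, so it maps non-trivially to $\OO$. Hence $\xi\cdot h=2A\cdot h-1<0$. It follows that the odd integer
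\[
j=-\xi\cdot K=(\xi\cdot L-\xi\cdot h)/6
\]
is positive. It also follows that $\xi$ is orthogonal to an ample class between $h$ and $L$. So $\xi^2<0$ and $\ell\le2$.

We have $\Hom(I_W(A'),\OO(A))=H^0(\xi)=0$. Put $\epsilon=h^0(I_W(K-\xi))$. Serre duality and Riemann--Roch give
\[
\dim\Ext^1(I_W(A'),\OO(A))=\frac{7-j}{2}-\ell+\epsilon .
\]
The subscheme $W$ depends on $2\ell$ parameters. So for fixed $A$ and $\epsilon$, the non-split extensions \eqref{eq-HN} depend, up to scalars, on at most
\begin{equation}\label{eq-count}
\frac{5-j}{2}+\ell+\epsilon
\end{equation}
parameters. There are countably many choices of $A$, and hence countably many split bundles. The set in the statement is closed. It therefore suffices to show that \eqref{eq-count} is at most 4. This is clear if $\epsilon=0$.

Suppose that $\epsilon>0$, so that $G=K-\xi$ is effective. The number $G\cdot L=3-\xi\cdot L$ is even, so it is 0 or 2. If it were 0, we would have $\xi=K$, $\ell=2$ and $\epsilon=0$. Hence $G\cdot L=2$ and $\xi\cdot L=1$.

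The reflection $y\mapsto y+2(y\cdot K)K$ is an isometry of $\Pic S$ that exchanges $h$ and $L$. It takes $\xi$ to a class of degree 1 with all coefficients odd. So $\xi^2\le-9$, that is, $\ell=0$ and $\epsilon=h^0(G)$. Next,
\[
G\cdot K=j-1,\qquad G\cdot h=G\cdot L+6\,G\cdot K=6j-4.
\]
If $j=1$, then $G$ is a conic whose multiplicities at the $q_i$ sum to 6, which is impossible. So $j\ge3$, and we are done if $\epsilon\le3$.

Finally, suppose that $\epsilon\ge4$, and let $|M|$ be the moving part of $|G|$. We have $M\cdot L\le2$, so $|M|$ is not composed with a pencil, and its general member $\Gamma$ is integral. From $6M\cdot K=M\cdot h-M\cdot L\ge-1$ we get $M\cdot K\ge0$. Thus $0\le M^2\le2p_a(\Gamma)-2$, and Clifford's theorem gives
\[
\epsilon\le1+h^0(\OO_\Gamma(M))\le M^2/2+2 .
\]
By the Hodge index theorem $M^2\le4$, with equality only for $M=2L$. So $\epsilon=4$ and $G=2L$. Then $j=7$, and \eqref{eq-count} equals 3.
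\end{proof}

We turn stable bundles into hypersurfaces by the usual construction of theta divisors on curves.

\begin{lemma}\label{lem-theta}
Given finitely many points $v\in\PP^6$ with $\FF_v$ stable, there is an integer $k>0$ and a hypersurface of degree $41k$ that avoids these points and has multiplicity at least $29k$ at each $p_i$.
\end{lemma}

\begin{proof}
By the Mehta--Ramanathan theorem \cite{MR}, for suitable large $k$ the given bundles restrict to semistable bundles on a general smooth curve $\Gamma\in|2kL|$. Let $N$ be a general line bundle on $\Gamma$ with $\chi(N)=41k$. Then $\chi(N(h-e))=-41k$, and by generality $H^1(N)=H^0(N(h-e))=0$. For each $v\in V$, the coboundary map
\[
\partial_v:H^0(\Gamma,N)\to H^1(\Gamma,N(h-e))
\]
is a square matrix of size $41k$. It depends linearly on $v$, and its kernel is $H^0(\Gamma,\FF_v\otimes N)$.

Raynaud \cite{Ray} proved that a semistable bundle of rank 2 and Euler characteristic 0 on a curve has no sections after a general twist of degree 0. So $\det\partial_v$ is a form of degree $41k$ that does not vanish at the given points.

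For $v=p_i$, the image of $\partial_v$ lies in the kernel of $H^1(N(h-e))\to H^1(N(h-e+e_i))$. This kernel has dimension at most $\Gamma\cdot e_i=12k$. So $\partial_{p_i}$ has corank at least $29k$, and the determinant vanishes to at least that order at $p_i$.
\end{proof}

\begin{theorem}\label{thm-classification}
Let $n\ge3$. The cone $\Eff^{\,2}(X^n_r)$ is linearly generated if and only if
\[
r\le8\ \text{ for } n=3,4;\qquad r\le9\ \text{ for } n=5;\qquad r\le n+3\ \text{ for } n\ge6.
\]
For $r\ge n+2$, this is equivalent to $\frac12+\frac1{n+1}+\frac1{r-n-1}\ge1$.
\end{theorem}

\begin{proof}
The case $n=3$ is \cite[Proposition 4.1]{CLO}. The case $n=4$ is \cite[Theorem 4.6]{CLO} together with \cite[Corollary 4.4]{BU}. The case $n=5$ follows from Theorems \ref{thm-nine} and \ref{thm-nonpoly}. For $n\ge6$, linear generation for $r\le n+3$ is \cite[Theorem 4.5]{CLO}. By Lemma \ref{lem-propagate}, it remains to show that it fails on $X^6_{10}$.

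Lemmas \ref{lem-unstable} and \ref{lem-theta} give a hypersurface $\Theta$ of degree $41k$ with multiplicity at least $29k$ at each $p_i$. By Lemma \ref{lem-unstable}, each component of $\Theta$ contains a point $v$ with $\FF_v$ stable. Applying Lemma \ref{lem-theta} to these points gives a second hypersurface $\Theta'$, of degree $41k'$ and multiplicities at least $29k'$, that shares no component with $\Theta$. The effective cycle $\Theta\cdot\Theta'$ has degree $d=1681kk'$ and
\[
\sum m_i\ge8410kk'>8405kk'=5d .
\]
By Proposition \ref{prop-basic}(a), the cone $\Eff_4(X^6_{10})$ is not linearly generated.
\end{proof}

\section{Cycles of higher codimension}

In any fixed codimension, the threshold of \cite{CLO} is sharp when the dimension is large. To prove this we intersect hypersurfaces defined by multilinear forms. We obtain these forms by apolarity, as in \cite{EI}.

\begin{lemma}\label{lem-multilinear}
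Given $c+1$ derivations of $\CC[x_1,\dots,x_N]$ with constant coefficients, there is a non-zero multilinear form annihilated by all of them whose degree $D$ satisfies
\[
N-2D\le1+2\sqrt{c(N+1)} .
\]
\end{lemma}

\begin{proof}
Multilinear forms are dual to the graded algebra $A=\CC[\partial_1,\dots,\partial_N]/(\partial_i^2)$. So we may take $D$ to be the top degree of the quotient of $A$ by the given $c+1$ linear elements. Then $A_{\ge D}$ is generated by $A_D$ as a module over a polynomial ring in $c+1$ variables.

A graded module $M$ over this ring that is generated in degree 0 satisfies
\[
(k+1)\dim M_{k+1}\le(k+c+1)\dim M_k .
\]
Indeed, passing to an initial module reduces us to a quotient by a monomial ideal. There we count the pairs consisting of a surviving monomial of degree $k+1$ and a variable dividing it, weighted by the exponent of that variable. Each monomial of degree $k+1$ has total weight $k+1$. Each monomial of degree $k$ arises as the quotient with total weight at most $k+c+1$.

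Put $u=N-2D$, which we may assume is positive. Since $\dim A_i=\binom Ni$, the inequality above gives
\[
(u-2k-1)(k+1)\le c\,(D+k+1)\qquad\text{for } 0\le k\le N-D.
\]
Take $k=\lfloor(u-1)/4\rfloor$. The left side is at least $u(u-1)/8$ and the right side is at most $c(N+1)/2$. Hence $(u-1)^2\le4c(N+1)$.
\end{proof}

\begin{theorem}\label{thm-highercodim}
Let $c\ge1$ and $n\ge16c(c+1)^2$. The cone $\Eff^{\,c}(X^n_r)$ is linearly generated if and only if $r\le n+c+1$.
\end{theorem}

\begin{proof}
Linear generation for $r\le n+c+1$ is \cite[Theorem 4.5]{CLO}, so we take $r=n+c+2$. Write $\PP^n=\PP(\CC^r/V_0)$ with $\dim V_0=c+1$, in such a way that the $p_i$ are the images of the basis vectors. For a non-zero effective cycle on $\PP^n$ of degree $d$ and multiplicities $m_i$, put
\[
\theta=\sum_i\Bigl(1-\frac{m_i}{d}\Bigr).
\]
By Proposition \ref{prop-basic}(a), it suffices to find a subvariety of codimension $c$ with $\theta<2c+1$.

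Put $N=n+3=r-c+1$. Since $\sqrt{N+1}>4\sqrt c\,(c+1)$, we have
\[
N-2(2c+1)\sqrt{c(N+1)}>8c(c+1)-1>2c+1.
\]
So the degree $D$ in Lemma \ref{lem-multilinear} satisfies $N-2D<N/(2c+1)$, that is,
\begin{equation}\label{eq-step}
N/D<(2c+1)/c .
\end{equation}

Let $Y\subset\PP^n$ be a subvariety of codimension $j<c$. The preimage in $\CC^r$ of the affine cone over $Y$ is irreducible of dimension $r-j\ge N$. So some $N$ coordinates $x_i$, $i\in I$, are algebraically independent on it. Lemma \ref{lem-multilinear} gives a multilinear form in these coordinates that is invariant under translation by $V_0$. It defines a hypersurface $\Theta\subset\PP^n$ of degree $D$ that does not contain $Y$. The multiplicity of $\Theta$ at $p_i$ is at least $D-1$ for $i\in I$, and is $D$ for $i\notin I$. Therefore
\[
\theta(Y\cdot\Theta)\le\theta(Y)+N/D .
\]
The value of $\theta$ on a cycle is a weighted average of its values on the components, so some component of $Y\cdot\Theta$ satisfies the same bound. Start from $\PP^n$, where $\theta=0$, and repeat this step $c$ times. By \eqref{eq-step}, we arrive at a subvariety of codimension $c$ with $\theta<2c+1$.
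\end{proof}

\section{\texorpdfstring{Appendix: multiplicities on $S$ and $S\times S$}{Appendix: multiplicities}}

Here we prove the two estimates used in Proposition \ref{prop-upper}. As there, $S$ is the blowup of $\PP^2$ at nine very general points and $F\in|-K_S|$. For divisors on $S$, put
\[
\Psi(C,C')=C\cdot C'+(C\cdot F)(C'\cdot F).
\]

\begin{lemma}\label{lem-curves}
Let $p,q$ be very general points of $S$, not necessarily distinct. Then all effective divisors $C,C'$ satisfy
\[
\mult_pC\cdot\mult_qC'\le2\Psi(C,C').
\]
\end{lemma}

\begin{proof}
Both sides are bilinear, so we may assume that $C$ and $C'$ are prime. Then $\Psi(C,C')\ge0$, because $F$ is nef and the only negative curves are $(-1)$-curves. So we may also assume that $a=\mult_pC$ and $a'=\mult_qC'$ are positive.

By Ein--Lazarsfeld \cite{EL}, an integral curve with multiplicity $a$ at a very general point has $C^2\ge a(a-1)$. Also $C\cdot F\ge1$, since otherwise the Hodge index theorem would make $C$ proportional to $F$, and no multiple of $F$ moves. So $\wt C=C+\frac12(C\cdot F)F$ has
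\[
\wt C^2=C^2+(C\cdot F)^2\ge a^2/2,
\]
and similarly for $C'$. The Hodge index theorem now gives $\Psi(C,C')=\wt C\cdot\wt C'\ge aa'/2$.
\end{proof}

\begin{lemma}\label{lem-surfaces}
Let $x=(p,q)$ be a very general point of $S\times S$. There is a constant $\kappa_0$ such that every effective 2-cycle $Z$ on $S\times S$ satisfies
\[
\mult_xZ\le2\,Z\cdot\Phi+\kappa_0\bigl(d_1(Z)+d_2(Z)\bigr).
\]
\end{lemma}

\begin{proof}
We may assume that $Z$ is irreducible. A fibre of either projection has $Z\cdot\Phi=1$, so we may also assume that $Z$ is not such a fibre. Put $\varrho=d_1+d_2$. Below, the constants implied by $O(\varrho)$ do not depend on $Z$.

Let $S_1$ and $S_2$ be the blowups of $S$ at $p$ and at $q$, with exceptional curves $e_p,e_q$ and fixed very ample divisors $A_1,A_2$. Choose a resolution $Z'\to Z$ on which the projections lift to morphisms $u_i:Z'\to S_i$, and on which the ideal of $x$ becomes invertible, say $\OO(-G)$. Define
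\[
\gamma(y_1,y_2)=u_1^*y_1\cdot u_2^*y_2,\qquad C_1=u_{1*}u_2^*A_2,\qquad C_2=u_{2*}u_1^*A_1 .
\]
We may take $C_1$ and $C_2$ to be effective divisors. The classes $u_i^*A_i$ are nef and non-zero, and their sum $\omega$ is big. So by the Hodge index theorem, $a=\gamma(A_1,A_2)=A_i\cdot C_i$ is positive.

We first show that, for fixed classes $y_1$ and $y_2$,
\begin{equation}\label{eq-rankone}
\gamma(y_1,y_2)=\frac{(y_1\cdot C_1)(y_2\cdot C_2)}{a}+O(\varrho).
\end{equation}
Put $y_i'=y_i-a^{-1}(y_i\cdot C_i)A_i$. These classes are bounded independently of $Z$, since $C_i/a$ is effective of degree 1. We have $\gamma(y_1',A_2)=\gamma(A_1,y_2')=0$, so the error term in \eqref{eq-rankone} is $\gamma(y_1',y_2')$. The classes $\eta=u_1^*y_1'\pm u_2^*y_2'$ satisfy
\[
\eta\cdot\omega=O(\varrho),\qquad\eta^2=\pm2\gamma(y_1',y_2')+O(\varrho).
\]
Since $\omega^2\ge\max(\varrho,1)$, the inequality $\eta^2\le(\eta\cdot\omega)^2/\omega^2$ for both signs gives \eqref{eq-rankone}.

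Let $\overline C_i$ be the image of $C_i$ in $S$. The diagonal has class
\[
\mathrm{pt}\times S+S\times\mathrm{pt}+h\times h-\sum e_i\times e_i,
\]
so \eqref{eq-rankone} gives
\begin{equation}\label{eq-phi}
Z\cdot\Phi=a^{-1}\Psi(\overline C_1,\overline C_2)+O(\varrho).
\end{equation}

Next put $\Gamma_1=u_1^*e_p$ and $\Gamma_2=u_2^*e_q$. We have $\OO(-\Gamma_1)+\OO(-\Gamma_2)=\OO(-G)$, so the divisors $\Gamma_i-G$ are effective and disjoint. Therefore
\[
\mult_xZ=-G^2=\Gamma_1\cdot\Gamma_2-G\cdot\Gamma_1-G\cdot\Gamma_2 .
\]
The divisor $-\Gamma_i$ has non-negative degree on each component of $\Gamma_i$, so $-G\cdot\Gamma_i\le-\Gamma_i^2=d_i$. Hence $\mult_xZ\le\gamma(e_p,e_q)+\varrho$.

Finally, $e_p\cdot C_1=\Gamma_1\cdot u_2^*A_2$ lies between 0 and $\mult_p\overline C_1$, and likewise for $e_q\cdot C_2$. By \eqref{eq-rankone} and Lemma \ref{lem-curves},
\[
\mult_xZ\le2a^{-1}\Psi(\overline C_1,\overline C_2)+O(\varrho).
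\]
Together with \eqref{eq-phi}, this proves the lemma.
\end{proof}

\end{document}
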